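# The basin of attraction of the straight line under the free boundary free elastic flow ends at 1.9998…π

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let Λ be the largest level of scale-invariant bending energy below which every curve of turning number zero flows to a straight line under the free boundary free elastic flow. It was known that 1.9615π ≤ Λ ≤ 2π, and the value 2π had been conjectured. We prove that 1.999802π ≤ Λ < 1.999899π. In particular the conjecture is false: we give an explicit curve with energy below 2π whose length tends to infinity.

## 1. Introduction

Let 𝒳 be the set of smooth immersed curves γ: [−1,1] → ℝ² that meet the vertical lines {±1}×ℝ perpendicularly at γ(±1) and satisfy κ_s(±1) = 0. Here κ is the curvature and s is arclength. Write L for the length, and put

$$E=\tfrac12\int\kappa^2\,ds,\qquad \hat E=LE .$$

The *free boundary free elastic flow* is the L²-gradient flow of E in 𝒳:

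$$\partial_t\gamma=-F\nu,\qquad F=\kappa_{ss}+\tfrac12\kappa^3 .$$

All curves in this paper have turning number zero, that is, ∫κ ds = 0. The flow preserves this condition. Let Λ be the supremum of all c such that Ê[γ₀] ≤ c implies convergence to a horizontal segment.

**Previous results.** G. Wheeler and V.-M. Wheeler [2] proved Λ ≥ π/2. Deckelnick, Grunau, Nürnberg, Wheeler and Wheeler [1] proved Λ ≥ 1.9615π, which is the best bound I know of.

A half-period of Euler's rectangular elastica is stationary and has Ê = 2π, so Λ ≤ 2π. It was suggested in [2] that the level of this elastica is optimal. The authors of [1] found a curve γ_c with Ê < 2π for which Ê initially increases. They gave numerical evidence that its flow diverges, and left this as an open question.

**Theorem.**

**(a)** *If Ê[γ₀] ≤ 1.999802π, then the flow converges smoothly and exponentially fast to a horizontal segment.*

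**(b)** *Let γ₀ ∈ 𝒳 be the curve, unique up to vertical translation and reparametrisation, with*

$$\frac L\pi\,\kappa(s)=1.5936\cos\frac{\pi s}L+0.0823\cos\frac{3\pi s}L+0.004\cos\frac{5\pi s}L .$$

*Then Ê[γ₀] < 1.999899π, and L(t) → ∞ along the flow.*

**(c)** *The length also tends to infinity for the curve γ_c of [1]. More precisely, this holds for the curve with curvature A cn(s, 0.71) on [0, 2K(0.71)], rescaled to lie in 𝒳, whenever 1.412336 ≤ A ≤ A⋆. Here A⋆ = 1.41233776… is the amplitude for which Ê = 2π.*

*Consequently*

$$1.999802\,\pi\le\Lambda<1.999899\,\pi .$$

This determines the first four decimals of Λ/π. We do not obtain a closed form for Λ.

**Method.** The proofs in [1, 2] show that Ê is monotone. We allow Ê to increase. We show that, just below the level 2π, it can increase only very close to the elastica. There we construct an approximate unstable coordinate and two barriers, one on each side of the boundary of the basin. This is a quantitative version of the classical Lyapunov–Chetaev argument at a saddle point. No simulation is used: all decimal inequalities are arithmetic with explicit constants and can be checked on a calculator.

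We use two known facts about the flow.

**(F1)** [1, Section 2] Each γ₀ ∈ 𝒳 generates a unique flow, and it exists for all t ≥ 0. It is smooth for t > 0 and, up to reparametrisation, continuous in C² at t = 0. It satisfies dE/dt = −∫F² ds and dL/dt = ∫κF ds.

**(F2)** [2, Theorem 1.4] If Ê ≤ π/2 at some time, then the flow converges smoothly and exponentially fast to a horizontal segment.

## 2. Setting

### Normalised curvature

On [0,π] we use the inner product ⟨g,h⟩ = (2/π)∫₀^π gh dx and its norm ‖·‖. The functions e_n = cos nx, n ≥ 1, are orthonormal, and ‖1‖² = 2. Write g_n = ⟨g,e_n⟩ for n ≥ 1. If g has mean zero, then g has a zero, and hence

$$\|g\|_\infty^2\le\pi\|g\|\|g'\|. \tag{1}$$

Put

$$x=\frac{\pi s}L,\quad u=\frac{L\kappa}\pi,\quad f=u''+\tfrac12u^3,\quad M=\|u\|^2,\quad P=\langle u,f\rangle=\tfrac12\|u^2\|^2-\|u'\|^2 .$$

Then u has mean zero, u′(0) = u′(π) = 0, and Ê = π²M/4. Set

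$$M_*=8/\pi,\qquad \mu=M-M_*,\qquad\text{so that}\qquad \hat E=\left(2+\tfrac\pi4\mu\right)\pi .$$

Let θ(x) = ∫₀ˣ u and C = ⟨cos θ, 1⟩. Since ‖θ‖ ≤ ‖u‖, we have C ≥ 2 − M/2. All our initial curves have M < 4, so C > 0 initially. The tangent at the left endpoint is therefore (1,0), and it remains so by continuity. Since the horizontal extent of the curve is 2,

$$4/L=C\ge2-M/2. \tag{2}$$

Conversely, by (2), every such u with M < 4 defines a curve in 𝒳.

A dot denotes (L/π)⁴∂_t at fixed x. At a fixed curve parameter, the flow gives ∂_tθ = −F_s and ∂_t(ds) = κF ds. Hence

$$\dot L/L=P/2,\qquad \dot\theta=-f'-uT,\qquad T(x)=\int_0^x(uf-P/2).$$

Both T and f′ vanish at 0 and π. Let φ be a cosine polynomial, and let S[u] be the primitive of φ′u with mean zero. Integration by parts gives

$$\langle\phi,\dot u\rangle=\langle\psi[u],f\rangle,\qquad \psi[u]:=-\phi''-uS[u]. \tag{3}$$

From (F1),

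$$\dot E/E=-2\|f\|^2/M,\qquad \dot\mu=\tfrac M2P-2\|f\|^2. \tag{4}$$

### The elastica

Let K = K(1/√2). The normalised curvature of the half-period elastica is

$$U(x)=\frac{2\sqrt2K}\pi\,\mathrm{cn}\Big(\frac{2Kx}\pi,\frac1{\sqrt2}\Big).$$

It satisfies U″ + U³/2 = 0 and $\|U\|^2=M_*$, and ‖U‖_∞ = U(0) = 1.66925…. The classical Fourier series of cn and sn² [4, §22.11], together with Legendre's relation, give

$$U=\sum_{n\text{ odd}}\frac{4}{\cosh(n\pi/2)}\,e_n,\qquad V:=\tfrac32U^2=\frac6\pi+\sum_{n\ge2\text{ even}}\frac{12n}{\sinh(n\pi/2)}\,e_n .$$

The first coefficients are:

| n | 1 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|
| $U_n$ | 1.5941473 | 0.0718605 | 0.0031056 | 0.0001342 | 0.0000058 |
| $V_{n+1}$ | 2.0781489 | 0.1792751 | 0.0116207 | 0.0006696 | 0.0000362 |

Each term of either sequence is less than 1/11 of the preceding one.

**Lemma 1.** *If L(t) does not tend to infinity, then along some sequence t_j → ∞ the function u converges in C¹ to 0 or to ±mU(m·), for some integer m ≥ 1.*

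*Proof.* By (F1), ∫₀^∞∫F² ds dt < ∞ and |dL/dt|² ≤ 2E(0)∫F² ds. So L is uniformly bounded on a sequence of unit time intervals tending to infinity. In these intervals we can choose t_j with ‖f‖ → 0, and M is bounded there.

By (1), ‖u″‖ ≤ ‖f‖ + (π/2)M‖u′‖. Also ‖u′‖² ≤ ‖u‖‖u″‖. Thus u(t_j) is bounded in H². A subsequence converges in C¹ to a Neumann solution of u″ + u³/2 = 0. These solutions are the functions listed. ∎

### Deviation from the elastica

Reflection in a horizontal line replaces u by −u and preserves the flow. **We always choose the sign so that u₁ ≥ 0.** Near U this choice is locally constant in time. Write

$$v=u-U=v_1e_1+z,\qquad z=q+h,$$

where q contains the odd modes n ≥ 3 and h contains the even modes n ≥ 2. Put

$$r=\|v\|,\qquad X=\|q'\|,\qquad Y=\|h'\|,\qquad D^2=X^2+Y^2+100\mu^2 .$$

Then ‖q‖ ≤ X/3 and ‖h‖ ≤ Y/2. The identity μ = 2⟨U,v⟩ + r² gives

$$|v_1|\le0.314(|\mu|+r^2)+0.0452\|q\|. \tag{5}$$

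Let H = −∂ₓ² − V and R = U³ − 2U = Σ 2(n²−1)U_n e_n. Expanding about U gives the exact identities

$$f=-Hv+N,\qquad P=\mu+\langle R,v\rangle+Q, \tag{6}$$

where

$$N=\tfrac32Uv^2+\tfrac12v^3,\qquad Q=2\langle V,v^2\rangle-r^2-\|v'\|^2+2\langle U,v^3\rangle+\tfrac12\|v^2\|^2 .$$

By Cauchy–Schwarz, |⟨R,v⟩| ≤ (ΣR_n²/n²)^{1/2}X ≤ 0.385X.

## 3. Estimates near the elastica

**Lemma 2.** *Let r ≤ 0.13 and 0 < ε < 1. Then*

$$r\le0.504D,\quad |v_1|\le(0.035+0.159r)D,\quad \|v\|_\infty\le0.86D,\quad\|v'\|\le1.002D, \tag{7}$$

$$\|f\|^2\ge(1-\varepsilon)(5X^2+1.2Y^2)-(\varepsilon^{-1}-1)(0.04+2.55r)^2D^2, \tag{8}$$

$$Q\le-0.3X^2+(0.015+1.7r)D^2. \tag{9}$$

*If h = 0, then also*

$$Q\ge-\tfrac{10}9X^2-2v_1^2-1.45rD^2. \tag{10}$$

*Proof of (7).* By (5) and Cauchy–Schwarz, |v₁| ≤ 0.035D + 0.314r². Hence r² ≤ D²/4 + (0.035D + 0.041r)², which gives r ≤ 0.504D. The bound on v₁ follows, and in particular |v₁| ≤ 0.056D. The last two bounds follow from ‖z‖_∞ ≤ (π²/6 − 1)^{1/2}‖z′‖ and ‖z′‖ ≤ D.

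*Proof of (8).* We have

$$\langle e_2,z^2\rangle=\sum_{n\ge2}z_nz_{n+2},\qquad V_2z_nz_{n+2}\le0.18z_n^2+6z_{n+2}^2,\qquad \frac6\pi+\sum_{n\ge4}V_n<2.102 .$$

Therefore

$$\langle Hz,z\rangle\ge\sum_{n\ge2} d_nz_n^2,\qquad d_2=1.718,\quad d_3=6.718,\quad d_n=n^2-8.282\ \ (n\ge4). \tag{11}$$

The same inequality holds for q and h separately. The operator H preserves the parity of modes. Let Π be the projection onto the modes n ≥ 2. Expanding ‖ΠHq − d₃q‖² ≥ 0 and ‖ΠHh − d₂h‖² ≥ 0 gives

$$\|\Pi Hq\|^2\ge\sum(2d_3d_n-d_3^2)q_n^2\ge5X^2,$$

$$\|\Pi Hh\|^2\ge2.95h_2^2+\sum_{n\ge4}(3.436n^2-31.41)h_n^2 .$$

The constant component of Hh has squared norm

$$\tfrac12\langle V,h\rangle^2\ge1.94h_2^2-0.15\sum_{n\ge4}h_n^2 .$$

Here we used (A+B)² ≥ 0.9A² − 9B² and Σ_{n≥4}V_n² < 0.18². Adding these estimates, the component of Hz orthogonal to e₁ has squared norm at least 5X² + 1.2Y².

The component of He₁ orthogonal to e₁ is −Π(Ve₁). Its coefficients are −(V_{n−1}+V_{n+1})/2 for odd n ≥ 3, so its norm is less than 1.133. By (1) and (7),

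$$\|N\|\le2.505\,r\|v\|_\infty+\tfrac\pi2r^2\|v'\|\le2.36rD .$$

Thus (6) gives (5X² + 1.2Y²)^{1/2} ≤ ‖f‖ + (0.04 + 2.55r)D. Squaring and using Young's inequality proves (8).

*Proof of (9) and (10).* By (11), the quadratic part of Q evaluated at z is at most

$$\sum(n^2-1-2d_n)z_n^2\le-0.37X^2 .$$

The quadratic terms involving v₁ are

$$(12/\pi+V_2-2)v_1^2+4v_1\langle Ve_1,q\rangle\le3.9v_1^2+1.511|v_1|X\le12.1v_1^2+0.07X^2 .$$

By (7),

$$12.1v_1^2\le(0.015+0.18r)D^2,\qquad 2|\langle U,v^3\rangle|\le1.45rD^2,\qquad \tfrac12\|v^2\|^2\le0.05rD^2 .$$

This proves (9). For (10), discard the nonnegative terms 2⟨V,v²⟩ and ‖v²‖²/2. ∎

The next lemma lets the monotonicity of E keep the flow near U. Let $E_*$ be the energy of the half-period elastica in 𝒳, and put $W=M_*(E/E_*-1)$. By (4),

$$\dot W=-2\|f\|^2\,\frac{M_*+W}M\le0. \tag{12}$$

**Lemma 3.**

1. *If μ ≤ 0, then W ≤ r²(1 + 0.6r).*
2. *If |μ| ≤ 0.004, then W ≥ −0.4(v₁² + μ²).*
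3. *If |μ| ≤ 0.004 and W ≤ 0.0015, then r < 0.05.*

*Proof.* Let Θ = ∫₀ˣU, ϑ = ∫₀ˣv and λ = U(0)²/2 < 1.394. The function (U²/2 + iU′)e^{iΘ} has derivative zero. Hence U² = 2λ cos Θ and U′ = −λ sin Θ. Taylor's formula and an integration by parts give

$$2\lambda C=M_*-2\langle U,v\rangle-\varrho,\qquad \varrho=2\lambda\int_0^1(1-\sigma)\langle\cos(\Theta+\sigma\vartheta),\vartheta^2\rangle\,d\sigma .$$

By (2), E = π²MC/16. Therefore

$$W=\frac M{M_*}(r^2-\varrho)-\frac{\mu^2}{M_*}. \tag{13}$$

Since cos Θ ≥ 0, ‖ϑ‖ ≤ r and ‖ϑ‖_∞ ≤ πr/√6, we have

$$\varrho\ge-\tfrac\lambda3\|\vartheta\|_\infty\|\vartheta\|^2\ge-0.6r^3 .$$

This proves part 1.

In the other direction, ϱ ≤ λ‖ϑ‖² ≤ λ(r² + 3v₁²)/4. Thus

$$r^2-\varrho\ge0.651r^2-1.046v_1^2, \tag{14}$$

and part 2 follows because r² ≥ v₁².

For part 3, suppose r ≥ 0.05. Then (5) gives |v₁| ≤ (0.071 + 0.314r)r. So the right side of (14) is at least

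$$r^2\big(0.651-1.046(0.071+0.314r)^2\big).$$

This function is log-concave on [0.05, 2.1] and exceeds 0.0016 at both endpoints. For r ≥ 2.1, note that 0 ≤ u₁ ≤ 1.6 implies |v₁| ≤ 1.6, so the right side of (14) exceeds 0.19. In both cases (13) gives W > 0.0015. ∎

## 4. Where the scale-invariant energy can increase

**Proposition 4.** *If −3·10⁻⁴ ≤ μ ≤ 0 and $\dot\mu\ge0$, then r² < 0.0014 and W < 0.0015.*

*Proof.* By (4), the hypotheses imply

$$\|f\|^2\le\tfrac2\pi P. \tag{15}$$

**Step 1: a global inequality.** Write u = ae₁ + w, where a = u₁ ≥ 0. Put

$$p=\|w\|,\qquad l^2=\sum_{n\ge4}(n^2-4)u_n^2,\qquad k^2=5u_3^2+l^2,\qquad \sigma=\sum_{n\ge2}u_nu_{n+2}.$$

Then a² + p² = M, ‖w′‖² = 4p² + k² and |σ| ≤ pl/√12.

By (15), 0 ≤ ‖f + 2w‖² ≤ (2/3)P + 4⟨f,w⟩ + 4p². Multiplying by 3/2 and expanding gives

$$0\le\tfrac38a^4-a^2+\tfrac54a^3u_3+6a^2(p^2+\sigma)+11a\langle e_1,w^3\rangle+\tfrac72\|w^2\|^2-22p^2-7k^2. \tag{16}$$

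We estimate the cubic and quartic terms through the positive-frequency part of w, a device familiar from the cubic Szegő equation [3]. With all indices at least 2, set

$$b_n=\sum_{i+j=n}u_iu_j\quad(n\ge4),\qquad c_n=\sum_{i+j+m=n}u_iu_ju_m\quad(n\ge6).$$

These sums have n − 3 and $\binom{n-4}2$ terms respectively. Writing w = Re Σ_{n≥2}u_ne^{inx}, we find

$$\langle e_1,w^3\rangle=\tfrac34\sum b_n(u_{n-1}+u_{n+1}),\qquad \|w^2\|^2=\tfrac34\sum b_n^2+\sum c_nu_n .$$

Cauchy–Schwarz in each b_n and c_n gives

$$\sum\frac{b_n^2}{n-3}\le p^4,\qquad \sum\frac{c_n^2}{\binom{n-4}2}\le p^6,\qquad \sum b_n^2\le p^2\sum_{n\ge2}(2n-3)u_n^2\le p^2(p^2+0.4k^2).$$

Moreover $\sum_{n\ge6}\binom{n-4}2u_n^2\le k^2/2$, and

$$\sum_{n\ge4}(n-3)(u_{n-1}+u_{n+1})^2\le2\sum_{m\ge3}\big(m-2+(m-4)_+\big)u_m^2\le0.4k^2 .$$

Hence

$$|\langle e_1,w^3\rangle|\le\tfrac34\sqrt{0.4}\,p^2k,\qquad \|w^2\|^2\le\tfrac34p^4+0.3p^2k^2+p^3k/\sqrt2 .$$

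Insert these bounds and a² = M − p² into (16). Since M − 3M²/8 > 0.114 and 21 − 21M/4 > 7.63, we obtain

$$0.114+(7.63+3p^2)p^2+(7-1.05p^2)k^2\le\tfrac54a^3u_3+\sqrt3a^2pl+(5.22a+2.475p)p^2k. \tag{17}$$

**Step 2: p < 0.3.** By (17), k > 0, and so p > 0. Since p² < 2.55, we have (7.63 + 3p²)(7 − 1.05p²) ≥ 53.41. So the left side of (17) is at least 14.6pk. Also (5/4)a³ ≤ 5.08 and |u₃| ≤ k/√5. Dividing by pk gives

$$14.6\le2.272/p+B,\qquad B:=\sqrt3a^2+5.22ap+2.475p^2 .$$

The largest eigenvalue of the quadratic form B is less than 4.74. Hence B ≤ 12.08, and so p < 0.91. By Cauchy–Schwarz,

$$B\le\sqrt3M+p(5.22a+0.743p)\le4.411+8.42p .$$

The convex function 2.272/p + 4.411 + 8.42p is less than 14.6 at p = 0.3 and at p = 0.91. Therefore p < 0.3.

**Step 3: r < 0.13.** Now 7 − 1.05p² ≥ 6.9. The last two terms of (17) are at most

$$4.411pl+2.73pk\le6l^2+0.9k^2+2.89p^2 .$$

Thus 0.114 + 4.74p² + 30u₃² ≤ (5/4)a³u₃. In particular u₃ > 0, so the right side is at most 5.08u₃. Put c = 5.08/69.48 = 0.07311…. Completing the square gives

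$$4.74(p^2-u_3^2)+34.74(u_3-c)^2\le0.0718 .$$

Hence ‖w − ce₃‖ ≤ 0.1231. Since ‖ce₃ − ΠU‖ ≤ 0.0034, we get ‖z‖ ≤ 0.1265. From a² = M − p² and p < 0.3 we get |v₁| ≤ 0.028. So r < 0.13.

**Step 4: conclusion.** Combine (15) with (6), (8) and (9), using r ≤ 0.13 and ε = 1/3:

$$3.09X^2+0.37Y^2\le0.246X+\tfrac2\pi\mu+43\mu^2\le0.246X .$$

Eliminating Y and maximising over X gives ‖z‖² ≤ X²/9 + Y²/4 ≤ 0.0035. By (5), |v₁| ≤ 0.0081, so r < 0.06.

Repeat this with r ≤ 0.06 and ε = 1/6:

$$4.09X^2+0.73Y^2\le0.246X .$$

This gives ‖z‖² ≤ 0.00138 and |v₁| ≤ 0.003, so r² < 0.0014. Part 1 of Lemma 3 now gives W < 0.0015. ∎

## 5. An approximate unstable coordinate

Fix

$$\phi=0.02642\,e_3+0.001315\,e_5+0.00006\,e_7,\qquad \alpha=4/\pi+0.0544=1.3276\ldots$$

Define

$$\xi=\langle\phi,v\rangle,\qquad Z=\mu+\xi .$$

These numbers are chosen so that the linear part of $\dot Z-\alpha Z$ at U almost vanishes.

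**Lemma 5.** *Let r ≤ 0.05 and |μ| ≤ 0.004. Then*

$$|\xi|\le\min\{0.00133,\ 0.00882X\},\qquad |\dot\xi|\le0.2121\|f\|,\qquad |v_1|\le0.043D, \tag{18}$$

$$\|f\|^2\ge4.24X^2+0.82Y^2-26\mu^2, \tag{19}$$

$$\dot Z\le\alpha Z-1.96\|f\|^2-0.07X^2+0.47Y^2+33\mu^2+4\cdot10^{-6}. \tag{20}$$

*If h = 0, then also*

$$\dot Z\ge\alpha Z-2.04\|f\|^2-1.7X^2-30\mu^2-4\cdot10^{-6}. \tag{21}$$

*Proof.* The bounds on ξ follow from Cauchy–Schwarz, and the bound on v₁ from (7). Inequality (19) is (8) with ε = 0.1. For the rest, define

$$\tilde U=U_1e_1+U_3e_3+U_5e_5,\qquad \psi_0=-0.027e_1+0.1988e_3+0.017e_5+0.0011e_7,$$

$$\omega=\tfrac4\pi R-H\psi_0-\alpha\phi-0.1088\,U .$$

**Coefficients.** The function S[Ũ] contains only the modes j = 2, 4, …, 12, with

$$S[\tilde U]_j=\frac1{2j}\sum_m m\phi_m\big(\tilde U_{|j-m|}-\tilde U_{j+m}\big).$$

To within 10⁻⁶ these coefficients are 0.031645, 0.017108, 0.001404, 0.000087, 0.000003 and 0. In particular ‖S[Ũ]‖_∞ < 0.051.

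For odd m ≠ n,

$$\langle He_n,e_n\rangle=n^2-\tfrac6\pi-\tfrac12V_{2n},\qquad \langle He_n,e_m\rangle=-\tfrac12(V_{|m-n|}+V_{m+n}).$$

These formulas and (3) give the following values, each to within 10⁻⁵. All even modes vanish.

| n | 1 | 3 | 5 | 7 | 9 |
|---|---|---|---|---|---|
| $\psi[\tilde U]_n$ | −0.02700 | 0.19882 | 0.01698 | 0.00109 | −0.00015 |
| $\frac4\pi R_n$ | 0 | 1.46393 | 0.18980 | 0.01640 | 0.00118 |
| $(H\psi_0)_n$ | −0.17340 | 1.42107 | 0.18733 | 0.01648 | −0.00381 |
| $\omega_n$ | −0.00005 | −0.00004 | 0.00039 | −0.00017 | 0.00499 |

The remaining modes 11, …, 17 of ψ[Ũ] have total norm below 10⁻⁵. So ‖ψ[Ũ] − ψ₀‖ ≤ 1.7·10⁻⁴.

For odd n ≥ 9,

$$\omega_n=\tfrac4\pi R_n-0.1088U_n+\tfrac12\sum_m(\psi_0)_m(V_{n-m}+V_{n+m}).$$

At n = 9 the absolute values of these terms sum to less than 0.0051. Each term shrinks by a factor greater than 11 when n increases by 2. Hence Σ_{n≥11}|ω_n| < 0.0006, and

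$$|\langle\omega,v\rangle|\le\Big(\sum\omega_n^2/n^2\Big)^{1/2}\|v'\|\le6\cdot10^{-4}D. \tag{22}$$

**Dependence of ψ on u.** Let y = u − Ũ, so that ‖y‖ ≤ r + 1.4·10⁻⁴. Then

$$\psi[\tilde U]-\psi[u]=yS[\tilde U]+\tilde US[y]+yS[y].$$

Poincaré's inequality gives ‖S[y]‖ ≤ ‖φ′‖_∞‖y‖ ≤ 0.087‖y‖. Also ‖S[y]‖_∞ ≤ ∫₀^π|φ′y| ≤ 0.13‖y‖. So ‖ψ[u] − ψ[Ũ]‖ ≤ 0.21‖y‖, and

$$\|\psi[u]-\psi_0\|\le0.21r+2\cdot10^{-4}. \tag{23}$$

Since ‖ψ₀‖ < 0.2014, equations (3) and (23) give the bound on $\dot\xi$.

**Evolution of Z.** Use (3), (4), (6) and μ = 2⟨U,v⟩ + r². They give the exact identity

$$\dot Z=\alpha Z-2\|f\|^2+\tfrac4\pi Q+\mathcal R,$$

where

$$\mathcal R=\langle\omega,v\rangle-0.0544r^2+\tfrac\mu2P+\langle\psi_0,N\rangle+\langle\psi[u]-\psi_0,f\rangle .$$

By (7), (22), (23) and ‖ψ₀‖_∞ < 0.244,

$$\begin{aligned}
|\langle\omega,v\rangle|&\le0.03D^2+3\cdot10^{-6},\\
|\mu P/2|&\le0.8|\mu|\|f\|\le0.01\|f\|^2+16\mu^2,\\
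|\langle\psi_0,N\rangle|&\le0.244\big(2.505+\tfrac12\|v\|_\infty\big)r^2\le0.612r^2+0.003D^2,\\
|\langle\psi[u]-\psi_0,f\rangle|&\le0.03\|f\|^2+0.552r^2+10^{-6}.
\end{aligned}$$

The coefficients of r² total less than 1.22, and r² ≤ X²/9 + Y²/4 + 0.00185D². Summing,

$$|\mathcal R|\le0.04\|f\|^2+0.18X^2+0.341Y^2+20\mu^2+4\cdot10^{-6}.$$

By (9), (4/π)Q ≤ −0.25X² + 0.128Y² + 13μ². This proves (20). If h = 0, then (10) gives (4/π)Q ≥ −1.52X² − 10μ². This proves (21). ∎

From now on put δ = 8·10⁻⁶. Note that αδ − 4·10⁻⁶ > 6·10⁻⁶.

## 6. Convergence: proof of (a)

Define

$$\Psi=Z-1030\,\xi^2=\mu+\xi-1030\,\xi^2 .$$

**The barrier.** We claim that $\dot\Psi<0$ whenever r ≤ 0.05, |μ| ≤ 0.004 and Ψ = −δ. At such a time, (18) gives

$$\alpha Z\le-\alpha\delta+0.107X^2,\qquad |\mu|\le\delta+0.021X,$$

$$2060|\xi\dot\xi|\le3.854X\|f\|\le0.96\|f\|^2+3.87X^2 .$$

By (20) and then (19),

$$\begin{aligned}\dot\Psi&\le-6\cdot10^{-6}-\|f\|^2+3.91X^2+0.47Y^2+33\mu^2\\&\le-6\cdot10^{-6}-0.33X^2+59\mu^2 .\end{aligned}$$

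This is negative, because 59μ² ≤ 118δ² + 0.053X².

**The flow does not cross the barrier.** Let μ₀ = 2.52·10⁻⁴. The hypothesis of (a) gives μ(0) < −μ₀. By (18),

$$r\le0.05\ \text{ and }\ \Psi\le-\delta\quad\Longrightarrow\quad\mu<0.004. \tag{24}$$

This uses only the bound |ξ| ≤ ‖φ‖r ≤ 0.00133, which needs no assumption on μ. We claim that

$$\mu(t)>-\mu_0\quad\Longrightarrow\quad r(t)<0.05\ \text{ and }\ \Psi(t)<-\delta. \tag{25}$$

Given such a time t, let t₀ ∈ (0,t) be the last earlier time with μ(t₀) = −μ₀. Then $\dot\mu(t_0)\ge0$. By Proposition 4, r(t₀) < 0.05 and W(t₀) < 0.0015. Moreover,

$$\Psi(t_0)\le-\mu_0+\frac1{4120}<-\delta .$$

Suppose there is a first time in (t₀,t] at which r = 0.05 or Ψ = −δ. At that time |μ| ≤ 0.004 by (24), and W < 0.0015 by (12). Part 3 of Lemma 3 excludes r = 0.05, and the barrier excludes Ψ = −δ. This proves (25).

**Conclusion.** By (24) and (25), μ < 0.004 for all time. So L is bounded, by (2). Lemma 1 gives a sequence of times along which u converges to 0 or to U; the limits with m ≥ 2 are excluded by the bound on μ.

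Convergence to U would give μ → 0 and Ψ → 0, contradicting (25). Hence Ê → 0 along this sequence, and (F2) completes the proof of (a). ∎

## 7. Divergence: proof of (b) and (c)

Define

$$\Phi=Z-\tfrac54W=\mu+\xi-\tfrac54W .$$

**Proposition 6.** *Suppose that initially h = 0, |μ| ≤ 0.002, W ≤ 1.2·10⁻⁴ and Φ > δ. Then L(t) → ∞.*

*Proof.* The condition h = 0 says that u(π − x) = −u(x). This means that the curve is symmetric under point reflection in its midpoint. By uniqueness, the symmetry persists. By (12), the bound W ≤ 1.2·10⁻⁴ also persists.

At any time with |μ| ≤ 0.004, Lemma 3, (5) and (18) therefore give

$$r<0.05,\qquad -2\cdot10^{-5}\le W\le1.2\cdot10^{-4},\qquad |\Phi-\mu|<0.0015. \tag{26}$$

**The barrier.** We claim that $\dot\Phi>0$ whenever |μ| ≤ 0.002 and Φ = δ. At such a time, (12) and (26) give $-\tfrac54\dot W\ge2.49\|f\|^2$. Part 2 of Lemma 3 and (18) give

$$\alpha Z=\alpha\delta+\tfrac54\alpha W\ge\alpha\delta-0.002X^2-\mu^2 .$$

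By (21) and then (19),

$$\begin{aligned}\dot\Phi&\ge6\cdot10^{-6}+0.45\|f\|^2-1.702X^2-31\mu^2\\&\ge6\cdot10^{-6}+0.2X^2-43\mu^2 .\end{aligned}$$

Since Φ = δ, we have |μ| ≤ 1.6·10⁻⁴ + 0.00882X. Hence 43μ² ≤ 2.3·10⁻⁶ + 0.007X², and the claim follows.

**The flow does not cross the barrier.** Call a time *good* if either μ > 0.002, or |μ| < 0.004 and Φ > δ. The set of good times is open in [0,∞) and contains 0. By (26), at every good time

$$\mu>-0.0015,\qquad\text{and}\qquad \Phi>\delta\ \text{ if }\ \mu<0.004. \tag{27}$$

At a first time that is not good, we would therefore have |μ| ≤ 0.002, Φ = δ and $\dot\Phi\le0$. This contradicts the barrier. So (27) holds for all time.

**Conclusion.** Suppose L(t) does not tend to infinity, and take a limit given by Lemma 1.

- The limit 0 is excluded by μ > −0.0015.
- The limits ±mU(m·) with m ≥ 2 have $W=(m^2-1)M_*$. They are excluded by W ≤ 1.2·10⁻⁴.
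- The limit U would give μ → 0 and Φ → 0. It is excluded by (27).

This contradiction proves the proposition. ∎

**Proof of (b).** Here h = 0 and

$$M=1.5936^2+0.0823^2+0.004^2=2.54635025 .$$

Since 8/π = 2.546479089…, we have −1.289·10⁻⁴ < μ < −1.288·10⁻⁴. Hence Ê = (2 + πμ/4)π < 1.999899π.

The table in Section 2 gives, to within 10⁻⁷,

$$v_1=-0.0005473,\quad v_3=0.0104395,\quad v_5=0.0008944,\quad v_7=-0.0001342 .$$

The remaining modes have norm below 10⁻⁵. Therefore ξ > 2.769·10⁻⁴ and r² < 1.102·10⁻⁴. Part 1 of Lemma 3 gives W < 1.11·10⁻⁴. Thus

$$\Phi>(-1.289+2.769-1.3875)\cdot10^{-4}=9.25\cdot10^{-6}>\delta,$$

and Proposition 6 applies. ∎

**Proof of (c).** Here $\mu=M_*\big((A/A^\star)^2-1\big)$, which lies in [−7·10⁻⁶, 0]. By the Fourier series of cn, u is a positive multiple of

$$\sum_{n\text{ odd}}\frac{\mathfrak q^{n/2}}{1+\mathfrak q^n}\,e_n ,$$

where 𝔮 = 0.043724… is the nome of the modulus 0.71. In particular h = 0.

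Normalising by ‖u‖² = M gives, to within 10⁻⁵,

$$u_1=1.59411,\qquad u_3=0.07274,\qquad u_5=0.00318,\qquad u_7=0.00014 .$$

The remaining modes of v have norm below 10⁻⁵. Hence ξ > 2.2·10⁻⁵ and r < 10⁻³, so W < 1.1·10⁻⁶ by Lemma 3. It follows that Φ > 1.3·10⁻⁵ > δ, and Proposition 6 applies. ∎
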